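\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\two}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Full Disclosure to an Inattentive Receiver:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two senders compete for a receiver who pays $k$ times the variance of
each posterior she acquires. Jain and Whitmeyer (2019) characterize when full
disclosure is an equilibrium by concavifying her problem twice, over five
parameter regimes. We give a short, self-contained proof. Existence follows from
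completing a square. Non-existence follows from the Cauchy--Schwarz inequality
and a minimization in one variable. The proof also corrects the statement at the
prior $\frac12$, where full disclosure is an equilibrium for every $k>0$.
\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D82; D83

\epigraph{The art of being wise is the art of knowing what to overlook.}
{William James\\ \textit{The Principles of Psychology}}

\section{Introduction}\label{intro}

A seller decides how much can be learned about his product, but the buyer decides
how much of it is worth learning. Think of a manager choosing between two
suppliers. She may read one supplier's test reports until she has formed a view,
and leave the other's unopened. If the first supplier holds his reports back, she
can read the second's. When is this option enough to make both disclose
everything?

\citet{jw}, henceforth JW, study this question with binary qualities, a common
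prior $\mu$, and a quadratic attention cost with coefficient $k$. Their main
result (their Proposition 4.3) says that full disclosure is an equilibrium exactly
when $k>\frac12$ and $\frac1{4k}\le\mu\le1-\frac1{4k}$. Their proof works
backward. It solves the receiver's second visit in five parameter regimes, each
with up to five ranges for her first belief. It then concavifies the resulting
piecewise value functions to solve her first visit, computes selection
probabilities, and examines three kinds of deviation.

We treat the two visits together and never compute a continuation value. Up to a
constant and a factor $-k$, the receiver's payoff is the mean squared distance
between $\frac1{4k}$ and the gap separating her two posteriors. For central
priors, she can produce the best gap from either sender alone, and existence
follows in a few lines. For the other priors, one moment inequality identifies her
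unique optimal behavior, for large and small $k$ alike. A profitable deviation can
then be written down explicitly.

We prove JW's statement at every $(k,\mu)$ except those with $\mu=\frac12$ and
$k\le\frac12$. There the statement is false: it denies that a full information
equilibrium exists, and we construct one.

\subsection{Related Literature}

The model and the result are JW's, and theirs is the only earlier proof we know.
We keep two of their economic ideas. The receiver deters a deviation by turning to
the other sender. When she needs both senders, one of them gains from a
restriction that binds only if he is visited second. What is new here is the
solution of the receiver's problem, together with the correction. We use none of
JW's lemmas.

Their framework builds on \citet{kg}, with costly garbling as in \citet{lmw} and
\citet{wei}. That a quadratic cost leads to posteriors at distance $\frac1{4k}$
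from a fixed outside option is shown by concavification in JW and in
\citet{jw21}. In a pricing model with simultaneous learning, \citet{aw} show that
a buyer learns only about the relative value of two products. Our focus on the gap
between posteriors is in the same spirit.

Our moment inequality has its origin in inventory theory. \citet{scarf} found the
least value of $\E\min\{x,Y\}$ over nonnegative $Y$ with a given mean and
variance, and \citet{gm} simplified his argument using Cauchy--Schwarz. We apply
their device after rescaling $Y$. This gives a weaker bound than Scarf's, but one
that needs no case distinction and is tight where it matters.

Section \ref{model} sets out the game and completes the square. Section
\ref{analysis} contains the equilibrium analysis, Section \ref{extensions} draws
two further consequences, and Section \ref{conclusion} concludes. The one lemma
used in Section \ref{analysis} is proved in the Appendix.

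\section{Baseline Model}\label{model}

Two senders have independent types in $\{0,1\}$, each equal to $1$ with
probability $\mu\in(0,1)$. A receiver, $R$, must select one sender. She earns his
type less her attention costs. Each sender maximizes the probability that he is
selected.

\subsection{Timing and Strategies}

\textbf{Stage 0:} The senders simultaneously commit to \emph{offers}. An offer is
a distribution of posteriors on $[0,1]$ with mean $\mu$.

\medskip\noindent
\textbf{Stage 1:} Without seeing the offers, $R$ chooses an order of visits,
possibly at random. On visiting the first sender she sees his offer, chooses a
garbling (mean preserving contraction) $q$ of it, pays $k\int(x-\mu)^2\,dq(x)$
with $k>0$, and draws her posterior $X$ from $q$.

\medskip\noindent
\textbf{Stage 2:} Knowing $X$, she may visit the second sender and draw a
posterior $Y$ about him on the same terms. She then selects a sender with the
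highest posterior. Skipping either visit leaves that posterior at $\mu$.

\medskip
In equilibrium the senders play pure best responses, and $R$ optimizes at each of
her decision points, believing that a sender she has not visited made his
equilibrium offer.\footnote{JW call their solution concept subgame perfection.
This is the form in which their proofs use it: a deviation by one sender does not
change what $R$ expects from the other.}

For $l<\mu<h$, write $\two lh$ for the distribution with support $\{l,h\}$ and
mean $\mu$. Its garblings are exactly the distributions on $[l,h]$ with mean
$\mu$, since each point of that interval can be split into its endpoints.
\emph{Full information} is the offer $\two01$.

Given the order of visits, $R$'s behavior induces a \emph{plan}: a joint
distribution of $(X,Y)$ on $[0,1]^2$ with $\E X=\mu$ and $\E[Y\mid X]=\mu$. If
both senders offer full information, every plan is feasible. Her payoff is
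\[
U=\E\left[\max\{X,Y\}-k(X-\mu)^2-k(Y-\mu)^2\right].
\]

\subsection{Attention Costs and the Gap Between Posteriors}

Throughout, let
\[
d=\frac1{4k},\qquad e=\min\left\{d,\frac12\right\}.
\]
Fix $x$ and let $Y$ have mean $\mu$. Then
$(x-\mu)^2+\E(Y-\mu)^2=\E(x-Y)^2$, and
$\max\{x,Y\}=\frac12(x+Y)+2kd\,|x-Y|$. Completing the square, $R$'s payoff
conditional on $X=x$ is
\begin{equation}\label{conditional}
\frac{x+\mu}{2}+kd^2-k\,\E\bigl(|x-Y|-d\bigr)^2 .
\end{equation}
Averaging over $X$ gives
\begin{equation}\label{square}
U=\mu+kd^2-k\,\E\bigl(|X-Y|-d\bigr)^2 .
\end{equation}
So all that $R$ wants is for her two posteriors to end up a distance $d$ apart.

\section{Equilibrium Analysis}\label{analysis}

\begin{proposition}[Full information equilibrium]\label{main}
Let $k>0$ and $\mu\in(0,1)$. An equilibrium in which both senders offer full
information exists if and only if $\mu\in[e,1-e]$. That is:
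\begin{enumerate}
\item For $k>\frac12$, it exists if and only if
$\mu\in\left[\frac1{4k},1-\frac1{4k}\right]$.
\item For $k\le\frac12$, it exists if and only if $\mu=\frac12$.
\end{enumerate}
\end{proposition}

Neither direction of the proof restricts how $R$ randomizes over the order of
visits.

\subsection{Central Priors: No Profitable Deviation}\label{existence}

Let $\mu\in[e,1-e]$. Every plan satisfies
\begin{equation}\label{bound}
\E\bigl(|X-Y|-d\bigr)^2\ge(d-e)^2,
\end{equation}
with equality if and only if $|X-Y|=e$ almost surely. This is trivial if
$d\le\frac12$. If $d>\frac12$, it follows from Jensen's inequality, because
$\min\{X,Y\}\ge XY$ gives
\[
\E|X-Y|\le\E[X+Y-2XY]=2\mu(1-\mu)\le\tfrac12=e<d.
\]

Let both senders offer full information, and let $R$ act as follows. If the first
sender offers full information, she draws $X$ from $\two{\mu-e}{\mu+e}$ and stops.
If he offers anything else, she sets $X=\mu$, visits the second sender and, on
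finding full information, draws $Y$ from $\two{\mu-e}{\mu+e}$. At all remaining
decision points she plays any best response.\footnote{These points are all at
stage 2. Best responses exist there because the garblings of an offer form a
weakly compact set on which \eqref{conditional} is continuous.}

Both plans attain equality in \eqref{bound}. They are therefore optimal, at stage
1 and after each of the finitely many draws they generate. Under both, each sender
is selected with probability $\frac12$. A sender thus earns $\frac12$ whatever he
offers, and we have an equilibrium. \qed

\begin{remark}
How $R$ breaks ties is immaterial. Any best response to a unilateral deviation
must attain equality in \eqref{bound}. Then $X-Y$ takes the values $\pm e$ and has
mean zero, so each sender wins half the time.
\end{remark}

\begin{remark}
The argument covers $\mu=\frac12$ and $k\le\frac12$, contrary to part 2 of JW's
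Proposition 4.3. Their non-existence proof relies on $R$ having a unique optimal
stage 1 garbling, one of whose draws is followed by more learning. This fails at
$\mu=\frac12$, where it is optimal to learn either sender's type perfectly and
ignore the other.
\end{remark}

\subsection{Other Priors: A Profitable Deviation}\label{nonexistence}

Outside $[e,1-e]$, $R$ needs both senders.

\begin{lemma}[Optimal plan]\label{plan}
Let $\mu<e$. There are numbers $w,z$ with $\mu<w<d$ and $2w<z\le1$ such that the
unique plan maximizing $U$ is
\[
X\sim\two0w,\qquad Y=\mu\ \text{ if }X=0,\qquad Y\sim\two0z\ \text{ if }X=w.
\]
\end{lemma}

The reflection $(X,Y)\mapsto(1-X,1-Y)$ preserves $|X-Y|$. So if $\mu>1-e$, and
$w,z$ are the numbers that the lemma gives for the prior $1-\mu$, then by
\eqref{square} the unique optimal plan is
\[
X\sim\two{1-w}{1},\qquad Y=\mu\ \text{ if }X=1,\qquad
Y\sim\two{1-z}{1}\ \text{ if }X=1-w.
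\]

Suppose that both senders offer full information in equilibrium, so that $R$
follows the optimal plan. Take a sender who is second in her order with positive
probability, and let him deviate to
\[
\two{0}{2w}\ \text{ if }\mu<e,\qquad\qquad \two{1-w}{1}\ \text{ if }\mu>1-e.
\]
If he is first, the optimal plan is still feasible. Since it is unique, $R$ follows
it and his payoff is unchanged. If he is second, the deviation affects neither $X$
nor her decision to visit him. After $X\in\{0,1\}$, information about him is costly
and cannot improve her choice, so she acquires none and his payoff is again
unchanged. It remains to consider the interior draw, which has positive probability
and after which she visits him.

\medskip\noindent
\textbf{Low priors:} Here $X=w$. Every garbling of $\two0{2w}$ has
$|w-Y|\le w<d$. By \eqref{conditional}, her unique best response makes $|w-Y|=w$
almost surely; that is, $Y\sim\two0{2w}$. His probability of being selected rises
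from $\mu/z$ to $\mu/(2w)$.

\medskip\noindent
\textbf{High priors:} Here $X=1-w<\mu$. Every garbling of $\two{1-w}1$ has
$Y\ge X$, so $R$ learns nothing and selects him for sure. Without the deviation he
loses whenever $Y=1-z<X$, which has positive probability.

\medskip
In both cases the deviation is strictly profitable. This proves Proposition
\ref{main}. \qed

\section{Extensions}\label{extensions}

\subsection{The Receiver's First Best}

The same argument gives JW's Claim 4.2, which explains their interest in full
information.

\begin{corollary}
Some equilibrium gives $R$ the maximum of $U$ over all plans if and only if a full
information equilibrium exists.
\end{corollary}

\begin{proof}
Full information makes every plan feasible, which gives one direction. For the
other, let $\mu\notin[e,1-e]$. If $R$ attains the maximum, she follows the unique
optimal plan in each order that she uses. Section \ref{nonexistence} needs nothing
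else about the equilibrium offers, so the same deviation is profitable.
\end{proof}

\subsection{Other Binary Offers}

\begin{corollary}
Let $0\le l<\mu<h\le1$. If $l+d\le\mu\le h-d$, there is an equilibrium in which
both senders offer $\two lh$. If this condition fails and $\mu\ne\frac{l+h}2$,
there is none.
\end{corollary}

\begin{proof}
In the first case $e=d$, and Section \ref{existence} applies with $\two lh$ in
place of full information. In the second, rescale beliefs by
$x\mapsto\frac{x-l}{h-l}$. Up to a positive affine transformation of $U$, the game
with offers confined to $[l,h]$ becomes the baseline game with cost coefficient
$k(h-l)$ and prior $\frac{\mu-l}{h-l}$. Section \ref{nonexistence} then supplies a
profitable deviation.
\end{proof}

This recovers JW's Proposition 4.10 except when $\mu=\frac{l+h}2$ and $h-l\le2d$.
At that midpoint, an equilibrium does exist if $h-l=2d$ or $(l,h)=(0,1)$. We make
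no claim about the other midpoint cases, which play no role in Proposition
\ref{main}.

\section{Conclusion}\label{conclusion}

With quadratic attention costs, the receiver aims for a fixed gap between her two
posteriors. When either sender alone can supply the best attainable gap, each wins
half the time regardless of what he offers, and full disclosure is an equilibrium.
Otherwise she relies on both, and the sender she reaches second gains by
withholding information.

\appendix
\section{Proofs}

\begin{lemma}\label{moment}
Let $x>0$, let $Y\ge0$ have mean $\mu>0$ and variance $\sigma^2$, and put
$s=\frac{x^2+\sigma^2}{2\mu x}$. Then
\[
\E\min\{x,Y\}\ge\frac{x}{1+s^2}.
\]
If $s>1$ and equality holds, then $x=\mu s$ and $Y\in\{0,\mu(1+s^2)\}$ almost
surely.
\end{lemma}

\begin{proof}
Put $\theta=\frac{2s}{1+s^2}\le1$ and $r=\frac{s^2-1}{1+s^2}$, so that
$1-\theta^2=r^2$ and $\theta s-1=r$. Substituting $\sigma^2=2\mu sx-x^2$,
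\[
\E(x-\theta Y)^2=(x-\theta\mu)^2+\theta^2\sigma^2
=(1-\theta^2)x^2+2(\theta s-1)\theta\mu x+\theta^2\mu^2=(rx+\theta\mu)^2 .
\]
Also $(1+s^2)(rx+\theta\mu)=s^2x+\sigma^2/x>0$. By Cauchy--Schwarz,
$\E|x-\theta Y|\le rx+\theta\mu$, and so
\[
2\,\E\min\{x,Y\}\;\ge\;2\,\E\min\{x,\theta Y\}
\;=\;x+\theta\mu-\E|x-\theta Y|\;\ge\;(1-r)x=\frac{2x}{1+s^2}.
\]

Suppose that $s>1$, so $\theta<1$, and that equality holds. The first inequality
is tight only if $\Pr(0<Y<x)=0$. As $\E\min\{x,Y\}<x$, it follows that
$\Pr(Y=0)>0$. The second is tight only if $|x-\theta Y|=rx+\theta\mu$ almost
surely. Taking $Y=0$ shows that this constant is $x$. Hence
$x=\theta\mu/(1-r)=\mu s$, and $Y$ is either $0$ or $2x/\theta=\mu(1+s^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{plan}}

Since $\max\{X,Y\}=X+Y-\min\{X,Y\}$, we have $U=2\mu+k\mu^2-\E L$, where
\[
L=\min\{X,Y\}+kX^2+k(Y-\mu)^2 .
\]
Condition on $X=x>0$, and define $s$ as in Lemma \ref{moment} from the conditional
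variance of $Y$. The last two terms of $L$ have conditional mean $2k\mu sx$. Bound
the first term by Lemma \ref{moment}, and also by $\min\{x,Y\}\ge xY$. This gives
\begin{equation}\label{ratio}
\E[L\mid X=x]\ge x f(s),\qquad\text{where}\quad
f(s)=\max\left\{\frac1{1+s^2},\,\mu\right\}+2k\mu s .
\end{equation}

\noindent\textbf{Minimizing $f$:} The hypothesis $\mu<e$ says that
$2k\mu<\frac12$ and that $\bar s=\sqrt{1/\mu-1}$ exceeds $1$. Beyond $\bar s$, $f$
is strictly increasing. On $[0,\bar s]$ it equals
$g(s)=\frac1{1+s^2}+2k\mu s$. For $s\le1$, the inequality
$\frac1{1+s^2}\ge1-\frac s2$ gives
$g(s)\ge1-(\frac12-2k\mu)s\ge g(1)$. For $s\ge1$ we have
$g''(s)=\frac{6s^2-2}{(1+s^2)^3}>0$, and $g'(1)=2k\mu-\frac12<0$. So $f$ has a
unique minimizer $t$ on $[0,\infty)$, with $1<t\le\bar s$ and $g'(t)\le0$. Set
\[
w=\mu t,\qquad z=\mu(1+t^2).
\]
Then $1<t\le\bar s$ gives $\mu<w$ and $2w<z\le1$. Multiplying $g'(t)\le0$ by $2t$
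gives $4kw\le\bigl(\frac{2t}{1+t^2}\bigr)^2<1$, so $w<d$.

\medskip\noindent
\textbf{The optimal plan:} By \eqref{ratio}, and because $L\ge0$ when $X=0$, every
plan has $\E L\ge f(t)\,\E X=\mu f(t)$. The plan in the statement attains this
bound. Indeed, $\two0z$ has variance $\mu(z-\mu)=w^2$, so under that plan
\[
\E L=\frac\mu w\left(\frac\mu z\,w+2kw^2\right)=\mu g(t)=\mu f(t).
\]
Conversely, take any plan that attains the bound. On $X=0$ it must have $L=0$, so
$Y=\mu$. At almost every draw $x>0$ it must have $s=t$ and equality in
\eqref{ratio}, which, since $t\le\bar s$, is equality in Lemma \ref{moment}. As
$t>1$, that lemma gives $x=w$ and $Y\in\{0,z\}$. The conditions $\E X=\mu$ and
$\E[Y\mid X]=\mu$ then determine all the probabilities. \qed

\end{document}
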